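\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,centering,textwidth=145mm,textheight=210mm]{geometry}

\DeclareMathOperator{\Symd}{Symd}
\DeclareMathOperator{\Srp}{Srp}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Fb}{\overline F}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}

\title[Squares and Witt invariants of symplectic involutions]{Squares
  and Witt invariants of symplectic involutions of degree~8 in
  characteristic~2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Tignol's theorem on the $3$-fold and
  $5$-fold Pfister forms of a symplectic involution of degree~$8$ in
  characteristic~$2$, including both hyperbolicity criteria. The main
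  tool is the polarization of the identity
  $\Srp_\sigma(x^2)=\Srp_\sigma(x)^2$. The proof uses no structure
  theorem on \'etale subalgebras or on involutions of degree~$4$, and
  no case distinction on the index.
\end{abstract}

\maketitle

Let $F$ be a field of characteristic~$2$, with algebraic closure
$\Fb$, and let $(A,\sigma)$ be a central simple $F$-algebra of
degree~$8$ with symplectic involution. Put
\[
  J=\Symd(\sigma)=\{a+\sigma(a)\mid a\in A\}.
\]
This space contains $1$. The reduced characteristic polynomial of
$x\in J$ is the square of its Pfaffian polynomial
\[
  P_x(X)=X^4+T(x)X^3+S(x)X^2+U(x)X+N(x),
\]
and $P_x(x)=0$; see \cite[\S2.A]{BoI}. The coefficients $T$, $S$, $U$,
$N$ are forms of degree $1$, $2$, $3$, $4$ on $J$. The quadratic form
$S$ is also written $\Srp_\sigma$. We write $[\alpha,\beta]$, for
scalars $\alpha$ and $\beta$, for the form $\alpha X^2+XY+\beta Y^2$.

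\begin{theo}[Tignol \cite{T}]
  \label{th:main}
  There are a $3$-fold quadratic Pfister form $\pi_3$ and a $5$-fold
  quadratic Pfister form $\pi_5$, unique up to isometry, such that
  \begin{equation}
    \label{eq:witt}
    \Srp_\sigma=[1,1]+\pi_3+\pi_5
  \end{equation}
  in the Witt group $I_qF$. They have the following properties.
  \begin{enumerate}
  \item[\emph{(i)}] $\pi_5\simeq\langle1,a_1,a_2,a_1a_2\rangle\pi_3$
    for some $a_1$, $a_2\in F^\times$.
  \item[\emph{(ii)}] $\pi_3$ is hyperbolic if and only if $A$ is a
    tensor product of $\sigma$-stable quaternion subalgebras.
  \item[\emph{(iii)}] $\pi_5$ is hyperbolic if and only if $x^2\in F$
    for some $x\in\Symd(\sigma)\setminus F$.
  \end{enumerate}
\end{theo}

Existence and~(i) are Corollary~\ref{coro:exist} below; (ii) and (iii)
are Propositions~\ref{prop:pi3} and~\ref{prop:pi5}. Uniqueness is
obtained as in \cite{T}. By the Arason--Pfister Hauptsatz
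\cite[Th.~23.7]{EKM}, a form in $I_q^5F$ of dimension less than $32$
is hyperbolic. If $(\pi_3',\pi_5')$ also satisfies~\eqref{eq:witt},
this applies to $\pi_3\perp\pi_3'$, whose class is $\pi_5+\pi_5'$.
Hence $\pi_3\simeq\pi_3'$, and then $\pi_5\simeq\pi_5'$.

The form $\pi_3$ and criterion~(ii) go back to Becher, Grenier-Boley
and Tignol \cite{BGBT3}; see \cite{QT} for recent applications. From
\cite{BGBT3} and \cite{T} we keep the plan of decomposing $J$ under a
biquadratic \'etale algebra and composing the summands by $xy+yx$. The
proof in \cite{T} imports the existence of such algebras, and an
embedding theorem for them, from \cite{BGBT1}. It also uses the
decomposability of symplectic involutions of degree~$4$, both over $F$
and over an inseparable quadratic extension. For~(iii) it changes the
biquadratic algebra in each direction, and treats isotropic
involutions separately according to the index of $A$.

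None of this is needed here. We polarize $S(x^2)=S(x)^2$, and the
resulting identity~\eqref{eq:key} serves three times. It helps to
construct the biquadratic algebra directly, it gives the composition
formula in one line, and it reduces the ``if'' part of~(iii) to taking
a commutator. For the ``only if'' part we write down the required
element. For~(ii) we write down two commuting quaternion subalgebras.

The following further ideas are borrowed. The use of a cubic form and
of quadratic extensions in Proposition~\ref{prop:frame} comes from
\cite[\S7]{BGBT1}. The block matrices, Corollary~\ref{coro:key}(b),
the $17$-dimensional subform in Proposition~\ref{prop:pi5}, and the
idea of the ``if'' part of Proposition~\ref{prop:pi3} come from
\cite{T}. The passage to a unital algebra in
Corollary~\ref{coro:exist} is Kaplansky's \cite{K}. Our treatment of
frames was guided by the Peirce decomposition of reduced Albert
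algebras, although no Jordan theory is used.

Apart from the Hauptsatz and the basic theory of central simple
algebras and involutions, we quote two classical facts, valid in every
characteristic. An isotropic quadratic Pfister form is hyperbolic
\cite[Cor.~9.10]{EKM}. A nonsingular $8$-dimensional quadratic form
that is multiplicative for a bilinear product with unit is an octonion
norm, hence a $3$-fold Pfister form (Hurwitz's theorem
\cite[\S33.C]{BoI}).

\section{The form $\Srp_\sigma$ and squares}

Let $b$ be the polar form of $S$. For $x$, $y\in A$ put
$x\circ y=xy+yx$. This is also the commutator of $x$ and $y$, so
$y\mapsto x\circ y$ is a derivation, and
$x\circ(x\circ y)=x^2\circ y$. Since $1\in J$ and
$aJ\sigma(a)\subset J$ for all $a\in A$, the space $J$ is closed under
squaring, and hence under~$\circ$.

Suppose for the moment that $A=\End V$ is split, so that $\sigma$ is
adjoint to an alternating form on $V$. Write $V$ as an orthogonal sum
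of planes $V_1,\dots,V_4$, each with a symplectic basis. An element
$x\in A$ becomes a $4\times4$ matrix of $2\times2$ blocks $x_{rs}$,
and $\sigma(x)_{rs}=\overline{x_{sr}}$, where the bar denotes the
adjugate. Thus $x\in J$ if and only if $x_{sr}=\overline{x_{rs}}$ and
each $x_{rr}$ is a scalar $x_r$. So
\[
  J=D\oplus\bigoplus_{r<s}J_{rs},
\]
where $D$ consists of the matrices $\diag(x_1,\dots,x_4)$, and
$J_{rs}$ is the $4$-dimensional space of elements of $J$ supported in
positions $(r,s)$ and $(s,r)$. An element of $D$ with scalar square is
scalar, because the characteristic is~$2$. Any commuting
diagonalizable elements of $J$ lie in $D$ for a suitable choice of the
planes, because their joint eigenspaces are pairwise orthogonal.

\begin{lemm}
  \label{lem:split}
  In the split case,
  \begin{equation}
    \label{eq:split}
    T(x)=\sum_r x_r,\qquad S(x)=\sum_{r<s}(x_rx_s+\det x_{rs}).
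  \end{equation}
  In all cases $S$ is nonsingular, $T(1)=S(1)=0$, and $b(1,x)=T(x)$.
\end{lemm}

\begin{proof}
  If $\Omega$ is the Gram matrix of the basis, $P_x(X)$ is the
  Pfaffian of the alternating matrix $\Omega(X+x)$. Expand it as a sum
  over perfect matchings. Up to terms of degree at most~$1$ in $X$, we
  get
  \[
    \prod_r(X+x_r)+\sum_{r<s}\det x_{rs}\prod_{t\neq r,s}(X+x_t),
  \]
  which gives~\eqref{eq:split}. The other assertions follow
  from~\eqref{eq:split} over $\Fb$, since $\det$ on $2\times2$
  matrices and $\sum_{r<s}x_rx_s$ in four variables are nonsingular.
\end{proof}

\begin{lemm}
  \label{lem:key}
  For $x$, $y\in J$ we have $T(x^2)=T(x)^2$, $S(x^2)=S(x)^2$,
  $T(x\circ y)=0$, and
  \begin{equation}
    \label{eq:key}
    S(x\circ y)=b(x,y)^2+b(x^2,y^2).
  \end{equation}
\end{lemm}

\begin{proof}
  The roots of $P_{x^2}$ are the squares of the roots of $P_x$, so its
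  coefficients are the squares of those of $P_x$. Apply this to
  $(x+ty)^2=x^2+t(x\circ y)+t^2y^2$, with $t$ an indeterminate.
  Compare the coefficients of $t$ for $T$, and those of $t^2$ for $S$.
\end{proof}

\begin{coro}
  \label{coro:key}
  Let $x$, $y\in J$.
  \begin{enumerate}
  \item[\emph{(a)}] If $x^2\in F$ and $T(y)=0$, then
    $S(x\circ y)=b(x,y)^2$.
  \item[\emph{(b)}] If $x\circ y=y$, then $x\circ y^2=0$, $T(y)=0$,
    and $y^4+S(y)y^2\in F$.
  \end{enumerate}
\end{coro}

\begin{proof}
  Part~(a) follows from~\eqref{eq:key}, since $b(1,y^2)=T(y)^2=0$.
  In~(b) we have $x\circ y^2=2y^2=0$ and $T(y)=T(x\circ y)=0$. Hence
  $U(y)y=x\circ P_y(y)=0$, and $y^4+S(y)y^2=N(y)$.
\end{proof}

\section{Frames and orthogonal decomposition}

Call $\ell\in J$ \emph{balanced} if
\[
  \ell\notin F,\qquad \ell^2+\ell\in F,\qquad T(\ell)=0.
\]
Over $\Fb$ such an element is diagonalizable, so it is a scalar plus
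an idempotent of $D$ other than $0$ and $1$. Since $T(\ell)=0$,
exactly two of the four entries of that idempotent equal~$1$. Hence
$S(\ell)=1$. A \emph{frame} is a triple $(\ell_1,\ell_2,\ell_3)$ of
commuting balanced elements with sum~$0$. Two commuting balanced
elements extend to a frame as soon as their sum is not in $F$.

\begin{prop}
  \label{prop:frame}
  The space $J$ contains a frame.
\end{prop}

\begin{proof}
  For $y\in J$ we have the following implication:
  \begin{equation}
    \label{eq:bal}
    T(y)=0,\quad S(y)\neq0,\quad y^4+S(y)y^2\in F
    \quad\Longrightarrow\quad y^2/S(y)\text{ is balanced}.
  \end{equation}
  Indeed, $\ell=y^2/S(y)$ satisfies $\ell^2+\ell\in F$.
  Lemma~\ref{lem:key} gives $T(\ell)=0$ and $S(\ell)=1$, and the
  latter shows that $\ell\notin F$.

  \emph{Step 1: there is $z\in J\setminus F$ with $T(z)=U(z)=0$.}
  Since $P_{x+\lambda}(X)=P_x(X+\lambda)$ for scalars $\lambda$, the
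  form $U$ induces a cubic form on $(\ker T)/F$. Over a splitting
  field of $A$ it has the nontrivial zero $\diag(1,1,0,0)$. Now $A$
  has exponent at most~$2$. The Brauer group of the perfect closure of
  $F$ has no $2$-torsion, since squaring is an automorphism of
  $\Fb^\times$. So $A$ is split by a finite purely inseparable
  extension, which is a tower of quadratic extensions. It remains to
  recall why an anisotropic cubic form $c$ over a field $K$ stays
  anisotropic over a quadratic extension $K(\theta)$. A nontrivial
  zero would have the form $v+\theta w$, with $v$, $w$ independent
  vectors over $K$. The cubic polynomial $c(v+Xw)$ would then have a
  quadratic factor over $K$, hence a root in $K$, which is impossible.

  \emph{Step 2: there is a balanced element $\ell_1$.}
  If $S(z)\neq0$, apply~\eqref{eq:bal} to $z$. Otherwise $z^4\in F$,
  so one of $z$, $z^2$ is an element $x\notin F$ with $x^2\in F$. As
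  $b$ is nondegenerate, there is $x'\in J$ with $b(1,x')=0$ and
  $b(x,x')=1$. Put $y=x\circ x'$. Then $T(y)=0$, and $S(y)=1$ by
  Corollary~\ref{coro:key}(a). Moreover $x\circ y=x^2\circ x'=0$. The
  derivative of $P_y$ is the constant $U(y)$. If it were nonzero, then
  over $\Fb$ we could take $y\in D$, with four distinct entries. Since
  $x$ commutes with $y$, it would lie in $D$ and so be scalar. Hence
  $U(y)=0$, and~\eqref{eq:bal} applies to $y$.

  \emph{Step 3: $\ell_1$ extends to a frame.}
  Over $\Fb$ the subspace $\{y\in J\mid\ell_1\circ y=y\}$ contains
  some $J_{rs}$, so the quadratic form $S$ is nonzero on it. Choose
  $y$ in this subspace, over $F$, with $S(y)\neq0$. By
  Corollary~\ref{coro:key}(b) and~\eqref{eq:bal}, the element
  $\ell_2=y^2/S(y)$ is balanced and commutes with $\ell_1$. Finally
  $(\ell_1+\ell_2)\circ y=y\neq0$, so $\ell_1+\ell_2\notin F$.
\end{proof}

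Given a frame, let $L$ be the space of elements of $J$ that commute
with it, and put
\[
  W_i=\{w\in J\mid \ell_i\circ w=0\text{ and }\ell_j\circ w=w
  \text{ for }j\neq i\}\qquad(i=1,2,3).
\]

\begin{prop}
  \label{prop:dec}
  For every frame, $J=L\perp W_1\perp W_2\perp W_3$ with respect to
  $b$, where $\dim L=4$ and $\dim W_i=8$. An element of $L$ whose
  square is in $F$ lies in $F$, and
  \begin{equation}
    \label{eq:sq}
    w^2\in S(w)\ell_i+F\qquad\text{for }w\in W_i.
  \end{equation}
\end{prop}

\begin{proof}
  We may work over $\Fb$, with the frame in $D$. Since
  $\ell_1+\ell_2$ is not scalar, the planes can be numbered so that,
  modulo scalars,
  \[
    \ell_1\equiv\diag(1,1,0,0),\qquad \ell_2\equiv\diag(1,0,1,0),
    \qquad \ell_3\equiv\diag(1,0,0,1).
  \]
  The commutator with $\diag(d_1,\dots,d_4)$ acts on $J_{rs}$ as the
  scalar $d_r+d_s$. Hence
  \begin{equation}
    \label{eq:model}
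    L=D,\qquad W_1=J_{12}\oplus J_{34},\qquad
    W_2=J_{13}\oplus J_{24},\qquad W_3=J_{14}\oplus J_{23}.
  \end{equation}
  Together with~\eqref{eq:split}, this proves everything
  but~\eqref{eq:sq}. For $w\in W_1$, put $n=\det w_{12}$ and
  $n'=\det w_{34}$. Then $w^2=\diag(n,n,n',n')$ and $S(w)=n+n'$, which
  gives~\eqref{eq:sq}. The same argument applies to $W_2$ and $W_3$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

Fix any frame. The restrictions of $S$ to $L$ and to the $W_i$ are
nonsingular, being orthogonal summands of $S$. Since
$S(\ell_1)=S(\ell_2)=S(\ell_1+\ell_2)=1$, we have
$b(\ell_1,\ell_2)=1$. Also $b(1,\ell_i)=T(\ell_i)=0$.

\begin{prop}
  \label{prop:comp}
  If $x\in W_1$ and $y\in W_2$, then $x\circ y\in W_3$ and
  $S(x\circ y)=S(x)S(y)$.
\end{prop}

\begin{proof}
  The first assertion holds because the commutator with each $\ell_i$
  is a derivation. As $b(x,y)=0$, formulas~\eqref{eq:key}
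  and~\eqref{eq:sq} give
  \[
    S(x\circ y)=b(x^2,y^2)=S(x)S(y)\,b(\ell_1,\ell_2)=S(x)S(y).
    \qedhere
  \]
\end{proof}

\begin{coro}
  \label{coro:exist}
  There are a $3$-fold Pfister form $\pi_3$ and $a_1$,
  $a_2\in F^\times$ such that the restrictions of $S$ to $W_1$, $W_2$,
  $W_3$ are isometric to $a_1\pi_3$, $a_2\pi_3$, $a_1a_2\pi_3$.
  Equation~\eqref{eq:witt} holds with
  \begin{equation}
    \label{eq:pi5}
    \pi_5=\langle1,a_1,a_2,a_1a_2\rangle\pi_3
    \simeq\pi_3\perp S|_{W_1}\perp S|_{W_2}\perp S|_{W_3}.
  \end{equation}
\end{coro}

\begin{proof}
  For $i=1$, $2$ choose $w_i\in W_i$ with $a_i=S(w_i)\neq0$. Define
  $f\colon W_1\to W_3$ and $g\colon W_2\to W_3$ by $f(x)=x\circ w_2$
  and $g(y)=w_1\circ y$. These maps multiply $S$ by $a_2$ and $a_1$
  respectively. They are bijective, since the three spaces are
  nonsingular of the same dimension. The product
  $u\cdot v=f^{-1}(u)\circ g^{-1}(v)$ on $W_3$ has unit
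  $w_1\circ w_2$. By Proposition~\ref{prop:comp}, the form
  $\pi_3=(a_1a_2)^{-1}S|_{W_3}$ is multiplicative for this product.
  Hurwitz's theorem now gives the first assertion.

  The plane spanned by $\ell_1$ and $\ell_2$ carries the form $[1,1]$.
  Its orthogonal complement in $L$ is a nonsingular plane containing
  the isotropic vector~$1$, so it is hyperbolic. Since $\pi_3+\pi_3=0$
  in $I_qF$, equation~\eqref{eq:witt} follows from
  Proposition~\ref{prop:dec}.
\end{proof}

By uniqueness, $\pi_3$ and $\pi_5$ do not depend on the frame.

\begin{prop}
  \label{prop:pi3}
  The form $\pi_3$ is hyperbolic exactly when
  $A=Q_1\otimes Q_2\otimes Q_3$ for some $\sigma$-stable quaternion
  subalgebras $Q_k$.
\end{prop}

\begin{proof}
  Suppose that $\pi_3$ is hyperbolic. It suffices to find commuting
  elements $u\in W_1$ and $v\in W_2$ with $u^2$, $v^2\in F^\times$.
  Indeed, $(\ell_2,u)$ and $(\ell_1,v)$ are then standard generators
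  of two commuting $\sigma$-stable quaternion algebras, and the
  centralizer of their product is a third factor.

  By~\eqref{eq:sq}, the isotropic vectors of $W_1$ have their squares
  in $F$. Suppose that all these squares are zero. Take a basis of
  $W_1$ such that $w=\sum_r(\lambda_re_r+\mu_rf_r)$ has
  $S(w)=\sum_r\lambda_r\mu_r$. The basis vectors have square zero, and
  two with different indices commute because their sum is isotropic.
  So $w^2=\sum_r\lambda_r\mu_r\,e_r\circ f_r$. The isotropic vectors
  $e_r+f_r+e_s+f_s$ show that $e_r\circ f_r$ is independent of $r$.
  Hence $w^2=S(w)\,e_1\circ f_1$, even over $\Fb$. But
  in~\eqref{eq:model} the element with $w_{12}=w_{34}=1$ has $w^2=1$
  and $S(w)=0$. This contradiction yields $u\in W_1$ with
  $u^2\in F^\times$.

  Let $C$ be the space of elements of $W_2$ that commute with $u$.
  Since $\ell_2$ does not commute with $u$, formula~\eqref{eq:sq}
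  shows that $v^2\in F$ for all $v\in C$. So $v\mapsto v^2$ is a
  quadratic form on $C$, and it remains to see that it is nonzero.
  This can be checked over $\Fb$, where $u$ exchanges $V_1$ with $V_2$
  and $V_3$ with $V_4$. Take $w\in J_{13}$ with $w_{13}=1$. Then
  $uwu^{-1}\in J_{24}$, and $w+uwu^{-1}$ is an element of $C$ with
  square~$1$.

  Conversely, let $A=Q_1\otimes Q_2\otimes Q_3$ with $\sigma$-stable
  factors. On $Q_k$ we have $\sigma(q)=c\bar qc^{-1}$, where the bar
  is quaternion conjugation and $c\in Q_k$ is a unit of trace~$0$
  \cite[(2.7)]{BoI}. Choose a noncentral unit $j_k\in Q_k$ of
  trace~$0$, taking $j_k=c$ if $c\notin F$. Choose $i_k\in Q_k$ with
  $\Trd_{Q_k}(i_k)=1$ and $\Trd_{Q_k}(i_kj_k)=0$. Then
  $i_kj_k=\overline{i_kj_k}=j_k(i_k+1)$, and we get
  \[
    i_k^2+i_k\in F,\quad j_k^2\in F^\times,\quad i_k\circ j_k=j_k,
    \quad \sigma(j_k)=j_k,\quad \sigma(i_k)=i_k+\varepsilon_k,
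  \]
  with $\varepsilon_k\in\{0,1\}$. Symmetric elements of $A$ have
  reduced trace~$0$ \cite[(2.6)]{BoI}, whereas $\Trd_A(i_1i_2i_3)=1$.
  So some $\varepsilon_k$ equals~$1$, say $\varepsilon_3$.

  For $k=1$, $2$ put $\ell_k=i_k+\varepsilon_ki_3$, so that
  $\ell_k^2+\ell_k\in F$. A symmetric element $x$ that commutes with
  $i_3$ equals $xi_3+\sigma(xi_3)$; thus $\ell_1$, $\ell_2$,
  $j_2\in J$. Conjugation by $j_k$ takes $\ell_k$ to $\ell_k+1$. Hence
  $\ell_k\notin F$ and $T(\ell_k)=S(\ell_k+1)+S(\ell_k)=0$. So
  $\ell_1$ and $\ell_2$ are commuting balanced elements. As
  $\ell_1\circ j_2=0$ and $\ell_2\circ j_2=j_2$, they extend to a
  frame for which $j_2\in W_1$. By~\eqref{eq:sq}, $S(j_2)=0$.
  Therefore $\pi_3$ is isotropic, hence hyperbolic.
\end{proof}

\begin{prop}
  \label{prop:pi5}
  The form $\pi_5$ is hyperbolic exactly when $x^2\in F$ for some
  $x\in J\setminus F$.
\end{prop}

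\begin{proof}
  Let $M_i$ be the sum of the two spaces $W_j$ with $j\neq i$. The
  commutator with $\ell_i$ is a projection of $J$ onto $M_i$.
  By~\eqref{eq:pi5}, the form $\varphi_i(\lambda,y)=\lambda^2+S(y)$ on
  $F\oplus M_i$ is the restriction of $\pi_5$ to a subspace of
  dimension~$17$.

  Let $x\in J\setminus F$ with $x^2\in F$. By
  Proposition~\ref{prop:dec}, $x\notin L$, so $y=\ell_i\circ x\in M_i$
  is nonzero for some~$i$. Corollary~\ref{coro:key}(a) gives
  $S(y)=b(x,\ell_i)^2$. Thus $\varphi_i$ is isotropic, and $\pi_5$ is
  hyperbolic.

  Conversely, if the $32$-dimensional form $\pi_5$ is hyperbolic, it
  vanishes on a subspace of dimension~$16$, so $\varphi_1$ is
  isotropic. Then $S|_{M_1}$ either represents a nonzero square, or is
  isotropic and hence universal. In both cases $S(y)=1$ for some
  $y\in M_1$. Put
  \[
    x=y^2+y\in J.
  \]
  By Corollary~\ref{coro:key}(b), we have $x^2=y^4+y^2\in F$ and
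  $\ell_1\circ x=y\neq0$. Hence $x\notin F$.
\end{proof}

\end{document}
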